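\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\env}{env}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Def}{Def}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fb}{\mathfrak{b}}
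\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\textbf{Borel envelopes and the infinitesimal infinite fern\\ for reductive groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a split reductive group, and let $\rho$ be a $G$-valued crystalline representation of the Galois group of a $p$-adic field, with generic Frobenius. We determine the span of the first-order trianguline deformations of $\rho$, with no hypothesis on the Hodge filtration. If $G$ has no factor of type $G_2$, this span is the whole tangent space. This extends a theorem of Hellmann, Margerin and Schraen for $\GL_n$. For $G_2$ the statement is false, and we find all the exceptions. The main step is a theorem on Lie algebras: outside an explicit locus in type $G_2$, a parabolic subalgebra is the sum of its intersections with the Borel subalgebras containing a fixed Cartan subalgebra. We also show that the dominant components of the trianguline deformation spaces already give the same span.
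\end{abstract}

\tableofcontents

\section{Introduction}

We carry the tangent space computation behind the infinite fern \cite{GM,Che,HMS} from $\GL_n$ to an arbitrary split reductive group.

Let $K$ and $E$ be finite extensions of $\bQ_p$, with $E$ large. Let $G$ be a split connected reductive group over $E$, and let $\rho:\Gal_K\to G(E)$ be crystalline. A refinement of $\rho$ is a Borel subalgebra stable under the crystalline Frobenius. Each refinement gives a triangulation of the $(\varphi,\Gamma)$-module of $\rho$, and hence a space of trianguline deformations. These spaces are the leaves of the fern through $\rho$. The question is whether their tangent spaces span $H^1(K,\ad\rho)$. For $G=\GL_n$, with regular Hodge--Tate weights and generic Frobenius eigenvalues, it was answered in two stages.
\begin{itemize}
\item[(1)] (\emph{Hodge filtration in general position.}) Chenevier \cite[Theorem C]{Che} proved, for $K=\bQ_p$, that the tangent spaces span when sufficiently many refinements are non-critical.
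\item[(2)] (\emph{Arbitrary Hodge filtration.}) The Hodge filtration of a global Galois representation is hard to control, so global applications need the critical case too. Hellmann, Margerin and Schraen \cite{HMS} treated it. Using the local model of \cite{BHS}, they reduced it to the fact that a Borel subalgebra of $\mathfrak{gl}_n$ is spanned by its intersections with the Borel subalgebras containing the diagonal matrices \cite[Theorem 1.3]{HMS}. Hernandez and Schraen \cite[Lemma 2.1]{HS} sharpened this identity, and He \cite[Lemma 6.1]{He} proved a block version in the non-critical case.
\end{itemize}
These identities were proved by matrix computations. For general $G$, Conti, Moakher and Quast \cite{CMQ} have recently constructed the local model of the trianguline variety. In their introduction they point out that the tangent space theorem of \cite{HMS} still has to be generalized to $G$; see the same place for Aoki's work on $\mathrm{GSp}_{2n}$. We settle this problem for every $G$. The generalization holds in all types except $G_2$, where it fails.

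\subsection{Lie algebra side}

Let $\fg$ be a split reductive Lie algebra over a field $k$ of characteristic $0$, with split Cartan subalgebra $\ft$ and Weyl group $W$. Let $\fb_w$, for $w\in W$, be the Borel subalgebras containing $\ft$. The \emph{envelope} of a parabolic subalgebra $\fp$, which need not contain $\ft$, is
\[
\env(\fp):=\sum_{w\in W}\fp\cap\fb_w\subseteq\fp .
\]

Suppose that $\fg$ is simple of type $G_2$. The non-zero weights of its $7$-dimensional representation $V$ are $\pm\eps_1,\pm\eps_2,\pm\eps_3$, with $\eps_1+\eps_2+\eps_3=0$. We call $v\in V$ \emph{exceptional} if the set of weights occurring in $v$ is exactly $\{\eps_1,\eps_2,\eps_3\}$ or exactly $\{-\eps_1,-\eps_2,-\eps_3\}$. We call $\fp$ \emph{exceptional} if it stabilizes the line spanned by an exceptional vector. For general $\fg$, let $e(\fp)$ be the number of simple ideals $\fg_i$ of type $G_2$ such that $\fp\cap\fg_i$ is exceptional.

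\begin{thm}[Theorem \ref{envelope}]\label{introA}
For every parabolic subalgebra $\fp$ of $\fg$, we have $\dim_k\fp/\env(\fp)=e(\fp)$. In particular, the identity $\fb=\sum_{w\in W}\fb\cap\fb_w$ holds for all Borel subalgebras $\fb$ if and only if $\fg$ has no factor of type $G_2$.
\end{thm}

The proof studies the orthogonal complement of $\env(\fb)$. By induction on Levi subalgebras, an element $X$ of this complement is determined, modulo the nilradical of $\fb$, by the vector $Xv$. Here $v$ is a highest weight vector for $\fb$ in any one non-trivial irreducible representation of the simple Lie algebra $\fg$. On the other hand, $Xv$ has no component of extremal weight. This settles every type that has a minuscule representation. In types $E_8$, $F_4$ and $G_2$, it remains to examine the zero weight space of the smallest representation.

\subsection{Galois side}

Let $q=p^f$ be the cardinality of the residue field of $K$. The filtered $\varphi$-module of $\rho$ gives an element $\Phi\in G(E)$, the linearized Frobenius. For each embedding $\sigma:K\to E$ it also gives a parabolic subalgebra $\fp_\sigma$, the stabilizer of the Hodge filtration (see Section \ref{refinements}). We assume that $\Phi$ lies in a split maximal torus $T$. We call $\rho$ \emph{generic} if $\alpha(\Phi)\neq q$ for all roots $\alpha$, and \emph{$\varphi$-regular} if $\alpha(\Phi)\ne1$ for all roots $\alpha$. Let $H^1_w\subseteq H^1(K,\ad\rho)$ be the space of first-order deformations to which the triangulation attached to $\fb_w$ lifts.

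\begin{thm}[Theorem \ref{span}]\label{introB}
Let $\rho$ be generic, with arbitrary Hodge--Tate weights. Then
\[
\dim_E\Big(H^1(K,\ad\rho)\Big/\sum_{w\in W}H^1_w\Big)=\sum_{\sigma:K\to E}e(\fp_\sigma).
\]
In particular, if $G$ has no factor of type $G_2$, every first-order deformation of $\rho$ is a sum of trianguline ones.
\end{thm}

At a critical refinement, the trianguline variety is not the deformation space of the triangulation. It is one irreducible component of the space where the triangulation is only required to deform after inverting $t$. Write $\Def_w^{\,0}$ for the component that corresponds to dominant weights (see Section \ref{trivar}).

\begin{thm}[Theorem \ref{dominant}]\label{introC}
Let $\rho$ be generic and $\varphi$-regular, with regular Hodge--Tate weights. The tangent spaces of the $\Def_w^{\,0}$, for $w\in W$, span a subspace of codimension $\sum_\sigma e(\fp_\sigma)$ in the tangent space of the framed deformation space of $\rho$.
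\end{thm}

\begin{rmk}
\begin{itemize}
\item[(1)] The exceptions occur. For every $p$, Appendix \ref{example} gives a generic, $\varphi$-regular crystalline representation $\Gal_{\bQ_p}\to G_2(\bQ_p)$ with regular weights whose twelve refinements span $13$ of the $14$ dimensions of $H^1$.
\item[(2)] Corollary \ref{selmer} gives the corresponding statement for adjoint Selmer groups, in the spirit of \cite[Theorem F]{Che}.
\item[(3)] Our results on Galois representations concern tangent spaces. We do not deduce density theorems for automorphic points here.
\end{itemize}
\end{rmk}

\section{Preliminaries}

\subsection{General notation}

Let $G$ be a split connected reductive group over $k$, with Lie algebra $\fg$, and let $T$ be a split maximal torus with Lie algebra $\ft$. We put $\fn_w=[\fb_w,\fb_w]$. If $V$ is a finite-dimensional representation of $\fg$ on which $\ft$ is diagonalizable and $v\in V$, then $\supp(v)$ is the set of $\ft$-weights at which $v$ has a non-zero component. We write $V_0$ for the zero weight space. Weights always refer to $\ft$ unless another Cartan subalgebra is named.

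The \emph{extremal} weights of an irreducible representation are the $W$-conjugates of its highest weight. A non-trivial irreducible representation is \emph{minuscule} if all its weights are extremal. The simple Lie algebras of types $A_n$, $B_n$, $C_n$, $D_n$, $E_6$ and $E_7$ have minuscule representations \cite[Ch.~VIII, \S7.3]{Bou}.

\subsection{The Lie algebra of type \texorpdfstring{$G_2$}{G2}}\label{G2prelim}

Let $\fg$ be of type $G_2$. The long root spaces and $\ft$ span a subalgebra $\fs\cong\mathfrak{sl}_3$, the Lie algebra of a subgroup $\SL_3\subset G$. Let $U$ be its standard representation, with basis $u_1,u_2,u_3$ of weights $\eps_1,\eps_2,\eps_3$. As representations of $\SL_3$,
\begin{equation}\label{G2dec}
V=U\oplus kv_0\oplus U^*,\qquad \fg=\fs\oplus U\oplus U^* .
\end{equation}
The space $V$ has a non-degenerate invariant symmetric form. For this form $U$ and $U^*$ are isotropic and dual to each other, and $v_0$ is non-isotropic and orthogonal to both. We regard $\fg$ as a subrepresentation of $\mathfrak{so}(V)=\bigwedge^2V$. See \cite[Lecture 22]{FH} for these facts.

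\begin{lem}\label{rank}
The subspace $\fg\subset\bigwedge^2V$ has zero intersection with each of $v_0\wedge V$, $\bigwedge^2U$ and $\bigwedge^2U^*$.
\end{lem}
\begin{proof}
Each of these three subspaces is $\ft$-stable and has only short roots as weights. So a non-zero intersection would contain a short root vector. The elements of the three subspaces are decomposable, hence have rank at most $2$ on $V$. But the coroot of a short root has eigenvalues $2,1,1,0,-1,-1,-2$ on $V$. A short root vector therefore has Jordan blocks of sizes $3,2,2$, and has rank $4$.
\end{proof}

\subsection{Crystalline \texorpdfstring{$(\varphi,\Gamma)$}{(phi,Gamma)}-modules}

Let $K_0$ be the maximal unramified subfield of $K$, and assume that $K$ has $[K:\bQ_p]$ embeddings into $E$. We use $(\varphi,\Gamma)$-modules over the Robba ring of $K$ with coefficients in $E$, and $t$ denotes the usual element of that ring. Their cohomology extends Galois cohomology and satisfies Tate duality \cite{Liu}. We recall the following facts about a crystalline $(\varphi,\Gamma)$-module $M$. The first is in \cite{Ber}. The other two are Nakamura's extension of Bloch--Kato theory \cite[\S2]{Nak1}, \cite[\S2]{Nak2}.

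\begin{itemize}
\item[(F1)] The map $M'\mapsto D_{\cris}(M')$ is a bijection from the saturated $(\varphi,\Gamma)$-submodules of $M$ to the $\varphi$-stable $K_0\otimes_{\bQ_p}E$-submodules of $D_{\cris}(M)$. The modules $M'$ and $M/M'$ are crystalline, and $D_{\dR}(M')$ carries the induced filtration.
\item[(F2)] There is an exact sequence, functorial in $M$,
\[
D_{\cris}(M)\xrightarrow{\ x\mapsto((1-\varphi)x,\ x)\ }D_{\cris}(M)\oplus D_{\dR}(M)/\Fil^0\longrightarrow H^1_f(M)\longrightarrow0 .
\]
The restriction of the second map to $D_{\dR}(M)/\Fil^0$ is the exponential $\exp_M$.
\item[(F3)] Under Tate duality, $H^1_f(M)$ is the annihilator of $H^1_f(M^\vee(1))$. The dual exponential $\exp^*:H^1(M)\to\Fil^0D_{\dR}(M)$ is functorial in $M$, and up to sign it is the transpose of $\exp_{M^\vee(1)}$.
\end{itemize}

\begin{lem}\label{BK}
Let $M$ be crystalline.
\begin{itemize}
\item[(1)] If $q^{-1}$ is not an eigenvalue of $\varphi^f$ on $D_{\cris}(M)$, then $\exp^*$ is surjective with kernel $H^1_f(M)$.
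\item[(2)] If $c\in H^1(M)$ maps to zero in $H^1(M[1/t])$, then $\exp^*(c)=0$.
\item[(3)] If $1$ is not an eigenvalue of $\varphi^f$ on $D_{\cris}(M)$, then $H^1_f(M)$ maps to zero in $H^1(M[1/t])$.
\end{itemize}
\end{lem}
\begin{proof}
In case (1), $1-\varphi$ is bijective on $D_{\cris}(M^\vee(1))$. By (F2), $\exp_{M^\vee(1)}$ is injective with image $H^1_f(M^\vee(1))$. Now apply (F3).

We have $H^1(M[1/t])=\varinjlim_nH^1(t^{-n}M)$. The inclusion $M\subset t^{-n}M$ induces isomorphisms on $D_{\cris}$ and on $D_{\dR}$, and it only shifts the filtration. So (2) follows from the functoriality of $\exp^*$. For large $n$ we have $\Fil^0D_{\dR}(t^{-n}M)=D_{\dR}(t^{-n}M)$. In case (3), (F2) then gives $H^1_f(t^{-n}M)=0$.
\end{proof}

\section{Envelopes of parabolic subalgebras}

\begin{thm}\label{envelope}
For every parabolic subalgebra $\fp$ of $\fg$, we have $\dim_k\fp/\env(\fp)=e(\fp)$.
\end{thm}

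Both sides are unchanged by extension of $k$. (For the right side, note that a parabolic subalgebra stabilizes at most one line in an irreducible representation.) Both sides are sums over the simple ideals of $\fg$, since the centre lies in $\env(\fp)$. We argue by induction on $\dim\fg$. In Sections \ref{reduction}--\ref{G2} we therefore assume that \emph{$k$ is algebraically closed, $\fg$ is simple, and the theorem holds for reductive Lie algebras of smaller dimension.}

\subsection{Reduction to a single representation}\label{reduction}

Fix a Borel subalgebra $\fb$, with nilradical $\fn$. For the Killing form we have $\fb^\perp=\fn$ and $\fb_w^\perp=\fn_w$. Hence
\begin{equation}\label{dual}
Q(\fb):=\env(\fb)^\perp=\bigcap_{w\in W}(\fn+\fn_w),\qquad \dim\fb/\env(\fb)=\dim Q(\fb)/\fn .
\end{equation}
Let $V$ be a non-trivial irreducible representation of $\fg$, and let $v$ span its $\fb$-stable line.

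\begin{lem}\label{support}
Let $X\in Q(\fb)$.
\begin{itemize}
\item[(1)] The set $\supp(Xv)$ contains no extremal weight of $V$.
\item[(2)] The set $\supp(Xv)$ is contained in the convex hull of $\supp(v)$.
\end{itemize}
\end{lem}
\begin{proof}
Since $\fn v=0$, we have $Xv\in\fn_wv$ for every $w$. An extremal weight is the lowest weight of $V$ for some $\fb_w$, so it does not occur in $\fn_wV$. This proves (1).

Let $\mu$ be a weight outside the convex hull of $\supp(v)$. Choose a linear form $\xi$ on the real span of the weights, non-zero on every root, with $\xi(\mu)<\xi(\gamma)$ for all $\gamma\in\supp(v)$. Let $\fb_w$ be the Borel subalgebra whose roots are those with $\xi>0$. Every weight occurring in $\fn_wv$ has $\xi$-value greater than $\xi(\mu)$. This proves (2).
\end{proof}

The next lemma is the inductive step. It passes to a Levi factor by means of an opposite parabolic subalgebra. This is a Lie algebra counterpart of Chenevier's induction through paraboline deformations \cite{Che}.

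\begin{lem}\label{injective}
The map $Q(\fb)/\fn\to V$, $X\mapsto Xv$, is injective.
\end{lem}
\begin{proof}
Let $\fp\supseteq\fb$ be the stabilizer of $kv$. It is a proper parabolic subalgebra. Let $\fu$ be its nilradical. We claim that
\begin{equation}\label{levi}
\env(\fb)+\fu=\fb .
\end{equation}
Taking orthogonal complements in (\ref{levi}) gives $Q(\fb)\cap\fp=\fn$, which implies the lemma.

Let $N_1$ be the unipotent group with Lie algebra $\fn_1$. By the Bruhat decomposition, $\fp=\Ad(n)\fp_0$ with $n\in N_1$ and $\fp_0\supseteq\ft$. Let $\fq\supseteq\ft$ be the parabolic subalgebra opposite to $\fp_0$. Write $\fu^-$ for its nilradical, and $U^-$ and $P_0$ for the groups attached to $\fu^-$ and $\fp_0$. Since $N_1=(N_1\cap U^-)(N_1\cap P_0)$, we may take $n\in U^-$.

Put $\fl_0=\fp_0\cap\fq$. Then $\fl=\Ad(n)\fl_0$ is a Levi subalgebra of $\fp$, with Cartan subalgebra $\Ad(n)\ft$. The Borel subalgebras of $\fl$ containing $\Ad(n)\ft$ are the $\Ad(n)\fc$, where $\fc$ is a Borel subalgebra of $\fl_0$ containing $\ft$. We have $\Ad(n)\fc\subseteq\fc\oplus\fu^-$, and $\fc\oplus\fu^-$ is one of the $\fb_w$.

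A proper subdiagram of a connected Dynkin diagram has no component of type $G_2$. So the induction hypothesis, applied to the Borel subalgebra $\fb\cap\fl$ of $\fl$, gives
\[
\fb\cap\fl=\sum_{\fc}\fb\cap\Ad(n)\fc\subseteq\env(\fb).
\]
Since $\fb=(\fb\cap\fl)\oplus\fu$, this proves (\ref{levi}).
\end{proof}

\subsection{Types other than \texorpdfstring{$G_2$}{G2}}

\begin{pro}\label{notG2}
If $\fg$ is not of type $G_2$, then $\env(\fp)=\fp$ for every parabolic subalgebra $\fp$.
\end{pro}
\begin{proof}
A parabolic subalgebra is the sum of the Borel subalgebras it contains, so we may assume $\fp=\fb$. Let $X\in Q(\fb)$. By (\ref{dual}) and Lemma \ref{injective}, it is enough to show that $Xv=0$ for one choice of $V$.

\medskip\noindent\emph{Types $A_n$, $B_n$, $C_n$, $D_n$, $E_6$, $E_7$.} Take $V$ minuscule. Then $Xv=0$ by Lemma \ref{support}(1).

\medskip\noindent\emph{Type $E_8$.} Take $V=\fg$. All roots are extremal weights, so $h:=[X,v]$ lies in $\ft$ by Lemma \ref{support}(1). Choose a Cartan subalgebra of $\fb$, and let $\theta^\vee$ be the coroot of the highest root. Its eigenspaces give a grading $\fg=\bigoplus_{i=-2}^2\fg(i)$, with $\fg(2)=kv$ and $[\fg(-2),v]=k\theta^\vee$. Hence
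\[
h\in c\,\theta^\vee+\fg(1)+\fg(2)\quad\text{for some }c\in k,\qquad\text{and}\qquad [h,v]=2cv .
\]
If $c=0$, then $h$ is both nilpotent and semisimple, so $h=0$. If $c\neq0$, then $\gamma(h)=2c\ne0$ for all $\gamma\in\supp(v)$. So $0$ is not a rational convex combination of elements of $\supp(v)$, and thus it is not in their convex hull. Lemma \ref{support}(2) gives $h=0$.

\medskip\noindent\emph{Type $F_4$.} Realize $\fg$ as the algebra of derivations of the Albert algebra $(J,\circ)$. We use the following standard facts \cite[Ch.~5 and 7]{SV}. There is a Peirce decomposition
\[
J=ke_1\oplus ke_2\oplus ke_3\oplus J_{23}\oplus J_{13}\oplus J_{12}
\]
for three orthogonal idempotents $e_i$ killed by $\ft$. The elements of trace zero form the irreducible representation $V$ of dimension $26$. Its zero weight space is $V_0=\{\sum h_ie_i:\sum h_i=0\}$. Its other weights are the short roots, which are extremal.

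By Lemma \ref{support}(1), $h:=Xv=\sum h_ie_i$ lies in $V_0$. Suppose that $h\neq0$. We have $v\circ v=0$, because twice the highest weight is not a weight of $J$. Applying the derivation $X$ gives $h\circ v=0$. For $\{i,j,l\}=\{1,2,3\}$, multiplication by $h$ acts on $ke_i$ by $h_i$, and on $J_{jl}$ by $(h_j+h_l)/2=-h_i/2$. So one of the $h_i$ vanishes, and only one does, since $\sum h_i=0$ and $h\ne0$. Say $h_1=0$. Then $v\in ke_1\oplus J_{23}$. As $v$ has trace zero, $v\in J_{23}$.

Let $s$ be the automorphism of $J$ that is $-1$ on $J_{12}\oplus J_{13}$ and $+1$ on the other summands. Write $\fg=\fh\oplus\fm$ for its $+1$ and $-1$ eigenspaces. Then $\fh\cong\mathfrak{so}_9$ contains $\ft$, and $V_9=k(e_2-e_3)\oplus J_{23}$ is its vector representation. In the usual coordinates $\eta_1,\dots,\eta_4$, the roots of $\fh$ are $\pm\eta_i\pm\eta_j$ and $\pm\eta_i$, the non-zero weights of $V_9$ are $\pm\eta_i$, and the weights of $\fm$ are $\frac12(\pm\eta_1\pm\eta_2\pm\eta_3\pm\eta_4)$.

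Since $v\circ v=0$, the vector $v\in V_9$ is isotropic. It is therefore conjugate under $\mathrm{Spin}_9$ to a vector of weight $\eta_1$. The stabilizer in $\fg$ of the line of weight $\eta_1$ has a Levi subalgebra whose roots are those orthogonal to $\eta_1$. All of these are roots of $\fh$. So the stabilizer of $kv$ also has a Levi subalgebra $\fl$ contained in $\fh$.

Choose a Cartan subalgebra $\ft'$ of $\fg$ inside $\fb\cap\fl$. Then $\fb$, $\fh$ and $\fm$ are $\ft'$-stable. It follows that $\fb\cap\fh$ is a Borel subalgebra of $\fh$, with nilradical $\fn\cap\fh$, and that $\fn=(\fn\cap\fh)\oplus(\fn\cap\fm)$. The same holds for each $\fb_w$. Writing $X=X_{\fh}+X_{\fm}$, we obtain
\[
X_{\fh}\in\bigcap_{w\in W}\big((\fn\cap\fh)+(\fn_w\cap\fh)\big).
\]
Every Borel subalgebra of $\fh$ containing $\ft$ has the form $\fb_w\cap\fh$. By (\ref{dual}) and the theorem for type $B_4$, the right side is $\fn\cap\fh$. So $X_{\fh}v=0$ and $h=X_{\fm}v$. Since $sv=v$, this gives $sh=-h$. But $s$ fixes $V_0$. Hence $h=0$, a contradiction.
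\end{proof}

\subsection{Type \texorpdfstring{$G_2$}{G2}}\label{G2}

Let $\fg$ be of type $G_2$, and keep the notation of Section \ref{G2prelim}.

\begin{lem}\label{G2upper}
Let $\fb$ be a Borel subalgebra. Then $\dim\fb/\env(\fb)\le1$, and if equality holds then $\fb$ is exceptional.
\end{lem}
\begin{proof}
The non-zero weights of $V$ are extremal. By Lemmas \ref{support}(1) and \ref{injective}, $Q(\fb)/\fn$ embeds in $V_0=kv_0$. This gives the inequality.

Suppose that $Xv=v_0$ for some $X\in Q(\fb)$. Since $X$ is skew, $v$ is orthogonal to $v_0$. Since $v$ is also isotropic, we have
\[
v=x+y,\qquad x\in U,\quad y\in U^*,\quad y(x)=0 .
\]
By Lemma \ref{support}(2), the convex hull of $\supp(v)$ contains $0$. If $x=0$ or $y=0$, this says exactly that $v$ is exceptional. We assume that $x\ne0$ and $y\neq0$, and derive a contradiction.

Let $kv\oplus ku$ be the $\fb$-stable plane in $V$. It is totally isotropic, and $v\wedge u$ spans the $\fb$-stable line in $\fg\subset\bigwedge^2V$. Write $Xu=x'+cv_0+y'$, with $x'\in U$ and $y'\in U^*$. Then
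\[
Z:=X(v\wedge u)=v_0\wedge u+v\wedge Xu\ \in\fg .
\]
The component of $Z$ in the summand $U\otimes U^*=\mathrm{End}(U)$ of $\bigwedge^2V$ is
\[
A=x\otimes y'-x'\otimes y .
\]
The matrix $A$ has trace zero, because $\fg$ has no trivial $\fs$-constituent. Its off-diagonal entries are the components of $Z$ along the long roots. These vanish by Lemma \ref{support}(1), applied to the adjoint representation. So $A$ is diagonal, of trace zero, and of rank at most $2$.

Suppose that $A\neq0$. After renumbering, $A=\mathrm{diag}(a,-a,0)$ with $a\neq0$. As $A$ has rank $2$, its image $ku_1\oplus ku_2$ contains $x$, and $y$ vanishes on its kernel $ku_3$. Moreover $Ax=y'(x)x$, so $x$ is a multiple of $u_1$ or of $u_2$, say of $u_1$. Then $y$ vanishes on $u_1$ and $u_3$. Hence $\supp(v)=\{\eps_1,-\eps_2\}$, whose convex hull does not contain $0$. This is a contradiction.

Suppose that $A=0$. Then $x'=bx$ and $y'=by$ for some $b\in k$. So $Xu=bv+cv_0$ and $Z=v_0\wedge(u-cv)$. Lemma \ref{rank} gives $Z=0$. Hence $v_0$ is a multiple of the non-zero isotropic vector $u-cv$. This is again a contradiction.
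\end{proof}

\begin{lem}\label{G2lower}
If $\fp$ is exceptional, then $\dim\fp/\env(\fp)=1$.
\end{lem}
\begin{proof}
Let $v$ be an exceptional vector whose line is stabilized by $\fp$. Since $-1\in W$, we may assume that $v\in U$. Let $\fp_v\supseteq\fp$ be the full stabilizer of $kv$. Let $\pr:\fg\to U$ be the projection given by (\ref{G2dec}), and let $\ell\subset\fg$ be the line $kv$ in the summand $U$ of $\fg$.

The stabilizer of $ku_1$ is spanned by $\ft$ and the root spaces for the roots $\alpha$ with $(\alpha,\eps_1)\geq0$. Among $\eps_1,\eps_2,\eps_3$, only $\eps_1$ is such a root, and its root space lies in the nilradical. The group $\SL_3$ acts transitively on the lines of $U$ and commutes with $\pr$. So $\pr(\fp_v)=kv$, and $\ell$ lies in the nilradical of $\fp_v$. In particular, $\ell$ lies in every parabolic subalgebra contained in $\fp_v$.

The roots $\eps_1,\eps_2,\eps_3$ have sum zero, so they are not all positive for $\fb_w$. Hence $\pr(\fb_w)$ is a proper coordinate subspace of $U$, and it does not contain $v$. Thus $\pr(\fp_v\cap\fb_w)=0$ for all $w$. It follows that $\ell\cap\env(\fp)=0$.

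By Lemma \ref{G2upper}, every Borel subalgebra $\fb\subseteq\fp$ now satisfies $\fb=\ell\oplus\env(\fb)$. Summing over these $\fb$ gives $\fp=\ell\oplus\env(\fp)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{envelope}]
By Proposition \ref{notG2} and Lemma \ref{G2lower}, it remains to show that $\env(\fp)=\fp$ when $\fg$ has type $G_2$ and $\fp$ is not exceptional. This is clear for $\fp=\fg$. In the other cases, by Lemma \ref{G2upper}, it suffices to write $\fp$ as a sum of non-exceptional Borel subalgebras.

If $\fp$ stabilizes a line in $V$, then this line is the stable line of every Borel subalgebra in $\fp$, so none of them is exceptional. Otherwise $\fp$ is the stabilizer of a plane $\Pi\subset V$ with $\bigwedge^2\Pi\subset\fg$. Its Borel subalgebras correspond to the lines in $\Pi$, and any two of them span $\fp$. By Lemma \ref{rank}, $\Pi$ is contained neither in $U$ nor in $U^*$. So at most two lines in $\Pi$ are spanned by exceptional vectors, and we choose two other lines.
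\end{proof}

\subsection{The component of opposite flags}\label{opposite}

We return to general $k$ and $\fg$. Let $\cB$ be the variety of Borel subalgebras, and put
\[
\cX=\{(\fb',\fb'',Y)\in\cB\times\cB\times\fg:\ Y\in\fb'\cap\fb''\}.
\]
Let $\cX^0$ be the reduced closure of the open subset where $\fb'$ and $\fb''$ are opposite. This is the component denoted $X_{w_0}$ in \cite{BHS}. It is stable under $G$ and under scaling of $Y$, and it contains $\cB\times\cB\times\{0\}$. Its tangent space at $(\fb',\fb'',0)$ therefore has the form
\begin{equation}\label{tangent}
T_{\fb'}\cB\oplus T_{\fb''}\cB\oplus C(\fb',\fb''),\qquad C(\fb',\fb'')\subseteq\fb'\cap\fb''.
\end{equation}
The subspace $C(\fb',\fb'')$ contains the fibre of $\cX^0$ over $(\fb',\fb'')$, since that fibre is a cone. These fibres and tangent spaces are studied in \cite[\S2]{BHS} and \cite{Mow}. We need only the following lemma, which we prove directly.

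\begin{lem}\label{rootspace}
Assume that $k$ is algebraically closed. Let $\ft'\subseteq\fb'\cap\fb''$ be a Cartan subalgebra of $\fg$. Let $\alpha$ be a simple root of $(\fb',\ft')$ that is also a root of $\fb''$. Then the root space $\fg_\alpha$ lies in $C(\fb',\fb'')$.
\end{lem}
\begin{proof}
Let $\overline{\fb}'$ be the Borel subalgebra opposite to $\fb'$ with respect to $\ft'$. Let $u$ be the element of the Weyl group of $\ft'$ with $u\overline{\fb}'=\fb''$. We first show that
\begin{equation}\label{fixed}
(\fb',\fb'',h)\in\cX^0\qquad\text{for all }h\in(\ft')^{u}.
\end{equation}
The centralizer $L$ of $h$ in $G$ is connected and contains a representative of $u$. So the orbit $L\overline{\fb}'$ is irreducible and contains $\fb''$. All its members contain $h$, and those opposite to $\fb'$ form a non-empty open subset. This proves (\ref{fixed}). Applying it to the pair $(s_\alpha\fb',\fb'')$, we also get $(s_\alpha\fb',\fb'',h)\in\cX^0$ for all $h\in(\ft')^{us_\alpha}$.

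The determinant of an element of the Weyl group is $(-1)^d$, where $d$ is the codimension of its fixed space. So $(\ft')^u$ and $(\ft')^{us_\alpha}$ have different dimensions. They have the same intersection with $\ker\alpha$. Hence one of them contains an element $h$ with $\alpha(h)=-1$.

Let $e_\alpha$ span $\fg_\alpha$, and put $x(c)=\exp(c\ad e_\alpha)$. Then $x(c)$ preserves $\fb'$ and $\fb''$, and $x(c)h=h+ce_\alpha$. If $h\in(\ft')^u$, then $h$ and $h+e_\alpha$ both lie in the fibre over $(\fb',\fb'')$, and we are done. If $h\in(\ft')^{us_\alpha}$, then
\[
\big(x(c)s_\alpha\fb',\ \fb'',\ c^{-1}h+e_\alpha\big)\in\cX^0\qquad\text{for all }c\in k^\times .
\]
As $c\to\infty$, this point tends to $(\fb',\fb'',e_\alpha)$.
\end{proof}

\begin{pro}\label{refined}
For every Borel subalgebra $\fb$, we have $\sum_{w\in W}C(\fb_w,\fb)=\env(\fb)$.
\end{pro}
\begin{proof}
We may assume that $k$ is algebraically closed. We show that $\fb\cap\fb_w$ lies in the left side, by induction on its dimension. If $\fb$ and $\fb_w$ are opposite, then $C(\fb_w,\fb)=\fb\cap\fb_w$.

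Otherwise, choose a Cartan subalgebra $\ft'\subseteq\fb\cap\fb_w$. Some simple root $\alpha$ of $(\fb_w,\ft')$ is a root of $\fb$, and then
\[
\fb\cap\fb_w=(\fb\cap s_\alpha\fb_w)\oplus\fg_\alpha .
\]
The parabolic subalgebra $\fb_w\oplus\fg_{-\alpha}$ has semisimple rank one and contains $\ft$. So it contains exactly one $\fb_{w'}$ with $w'\neq w$. In the notation of the previous proof, $\fb_{w'}=x(c)s_\alpha\fb_w$ for some $c\in k$. Since $x(c)$ preserves $\fb$, $\fb_w$ and $\fg_\alpha$, we get
\[
\fb\cap\fb_w=(\fb\cap\fb_{w'})\oplus\fg_\alpha .
\]
The induction hypothesis applies to the first summand, and Lemma \ref{rootspace} to the second.
\end{proof}

\begin{rmk}
On $\cX^0$, the two images of $Y$ in the abstract Cartan algebra differ by the longest element of $W$. The same linear relation then holds on $C(\fb',\fb'')$. So Theorem \ref{envelope} and Proposition \ref{refined} extend \cite[Lemma 2.1]{HS}, in characteristic $0$, to all $\fg$ with no factor of type $G_2$.
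\end{rmk}

\section{Deformations of crystalline representations}

\subsection{Refinements and trianguline deformations}\label{refinements}

Let $\rho:\Gal_K\to G(E)$ be crystalline. Fix an embedding $\tau_0:K_0\to E$. Sending a representation $r$ of $G$ to the $\tau_0$-component of $D_{\cris}(r\circ\rho)$ defines a fibre functor. After enlarging $E$, we identify it with the forgetful functor. Then $\varphi^f$ is given by an element $\Phi\in G(E)$.

Let $\sigma:K\to E$ be an embedding. The $\sigma$-component of $D_{\dR}(r\circ\rho)$ is the $\sigma|_{K_0}$-component of $D_{\cris}(r\circ\rho)$. We identify it with the $\tau_0$-component by the appropriate $\varphi^i$ with $0\le i<f$. The Hodge filtration becomes an exact tensor filtration of the forgetful functor, and such a filtration is split by a cocharacter \cite[Ch.~IV, \S2]{Saa}. So, if $D$ denotes the $(\varphi,\Gamma)$-module of $\ad\rho$, then
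\[
D_{\dR}(D)=\bigoplus_\sigma\fg,\qquad\Fil^0D_{\dR}(D)=\bigoplus_\sigma\fp_\sigma,
\]
where each $\fp_\sigma$ is a parabolic subalgebra. The Hodge--Tate weights are regular when all the $\fp_\sigma$ are Borel subalgebras.

We assume from now on that $\Phi\in T(E)$ and that $\rho$ is generic. The first condition can be arranged, after enlarging $E$, whenever $\Phi$ is semisimple. Each $\fb_w$ is stable under $\Phi$. If $\rho$ is $\varphi$-regular, these are all the $\Phi$-stable Borel subalgebras.

The subspace $\fb_w$ is the $\tau_0$-component of a unique $\varphi$-stable submodule of $D_{\cris}(D)$. By (F1) it defines a saturated submodule $D_w\subseteq D$, with
\begin{equation}\label{filw}
D_{\dR}(D_w)=\bigoplus_\sigma\fb_w,\qquad\Fil^0D_{\dR}(D_w)=\bigoplus_\sigma\fp_\sigma\cap\fb_w .
\end{equation}
This is the adjoint module of the triangulation attached to $\fb_w$. Write $\cM_w$ for this triangulation after inverting $t$.

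\begin{dfn}
Inside $H^1(D)=H^1(K,\ad\rho)$, put
\[
H^1_w=\mathrm{im}\big(H^1(D_w)\to H^1(D)\big),\qquad
\widetilde H^1_w=\ker\big(H^1(D)\to H^1((D/D_w)[1/t])\big).
\]
\end{dfn}

First-order deformations of a $(\varphi,\Gamma)$-module with structure group are classified by $H^1$ of its adjoint module. So $H^1_w$ consists of the deformations of $\rho$ to which the triangulation lifts, and $\widetilde H^1_w\supseteq H^1_w$ consists of those to which $\cM_w$ lifts.

\subsection{Main theorem}

\begin{thm}\label{span}
We have $\sum_wH^1_w=\sum_w\widetilde H^1_w\supseteq H^1_f(D)$, and $\exp^*$ induces an isomorphism
\[
H^1(K,\ad\rho)\Big/\sum_{w\in W}H^1_w\ \xrightarrow{\ \sim\ }\ \bigoplus_\sigma\fp_\sigma/\env(\fp_\sigma).
\]
This space has dimension $\sum_\sigma e(\fp_\sigma)$.
\end{thm}
\begin{proof}
The eigenvalues of $\varphi^f$ on $D_{\cris}(D)$ are $1$ and the $\alpha(\Phi)$. None of them is $q^{-1}$, since $\rho$ is generic and the set of roots is stable under $\alpha\mapsto-\alpha$. Lemma \ref{BK}(1) gives an exact sequence
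\begin{equation}\label{exact}
0\longrightarrow H^1_f(D)\longrightarrow H^1(D)\xrightarrow{\ \exp^*\ }\bigoplus_\sigma\fp_\sigma\longrightarrow0 .
\end{equation}
The same lemma for $D_w$ shows that $\exp^*(H^1_w)=\Fil^0D_{\dR}(D_w)$. Lemma \ref{BK}(2) for $D/D_w$ shows that $\exp^*(\widetilde H^1_w)\subseteq D_{\dR}(D_w)$. By (\ref{filw}), we get
\begin{equation}\label{image}
\exp^*(H^1_w)=\exp^*(\widetilde H^1_w)=\bigoplus_\sigma\fp_\sigma\cap\fb_w .
\end{equation}

Since $\sum_w\fb_w=\fg$, the map $\bigoplus_wD_w\to D$ is surjective on $D_{\cris}$ and on $D_{\dR}$. By (F2) it is surjective on $H^1_f$. So $\sum_wH^1_w$ contains $H^1_f(D)$. By (\ref{exact}) and (\ref{image}), both $\sum_wH^1_w$ and $\sum_w\widetilde H^1_w$ are the preimage of $\bigoplus_\sigma\env(\fp_\sigma)$ under $\exp^*$. The dimension is given by Theorem \ref{envelope}.
\end{proof}

\subsection{The trianguline variety}\label{trivar}

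Assume in addition that $\rho$ is $\varphi$-regular and has regular Hodge--Tate weights. We recall a construction from \cite{BHS} and \cite{CMQ}. Let $\Def_w$ be the functor of deformations of the pair $(\rho,\cM_w)$ to local Artinian $E$-algebras $A$, where $\rho$ is deformed as a homomorphism. Such a deformation is almost de Rham. Trivialize its functor $D_{\mathrm{pdR}}$, compatibly with the identifications of Section \ref{refinements}. The flag of the triangulation, the Hodge flag and Fontaine's nilpotent operator then define an $A$-point of $\prod_\sigma\cX$ lifting $(\fb_w,\fp_\sigma,0)_\sigma$.

Let $\Def_w^{\,0}\subseteq\Def_w$ be the subfunctor on which this point lies in $\prod_\sigma\cX^0$. This condition does not depend on the trivialization. By \cite[Theorem D and its proof]{CMQ}, $\Def_w^{\,0}$ is the completion of the trianguline variety at $(\rho,\delta)$, whenever $(\rho,\delta)$ is a sufficiently regular point in their sense, with triangulation $\cM_w$ and with Weyl element $w_\delta$ equal to the longest element. The proof below does not use this identification.

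\begin{thm}\label{dominant}
The image of the tangent space of $\Def_w^{\,0}$ in $Z^1(K,\ad\rho)$ consists of the cocycles whose class $c$ satisfies $\exp^*(c)\in\bigoplus_\sigma C(\fb_w,\fp_\sigma)$. The sum of these images over $w\in W$ has codimension $\sum_\sigma e(\fp_\sigma)$.
\end{thm}
\begin{proof}
Let $\rho'$ be a lift of $\rho$ to $E[\epsilon]/\epsilon^2$, with class $c$. The triangulation $\cM_w$ lifts to $\rho'$ if and only if $c\in\widetilde H^1_w$. Since $\rho$ is $\varphi$-regular, Lemma \ref{BK}(3) applies to $D/D_w$, and gives $H^1_f(D)\subseteq\widetilde H^1_w$. By (\ref{exact}) and (\ref{image}), $\cM_w$ therefore lifts if and only if
\begin{equation}\label{lifts}
\exp^*(c)\in\bigoplus_\sigma\fp_\sigma\cap\fb_w .
\end{equation}

By Kato's description of the dual exponential \cite[Ch.~II, \S1]{Kato}, the image of $c$ in $H^1(K,B_{\dR}\otimes_{\bQ_p}\ad\rho)$ is the cup product of $\exp^*(c)$ with the logarithm of the cyclotomic character. So Fontaine's operator for $\rho'$ is $\pm\epsilon\exp^*(c)$. By (\ref{tangent}), a lift of $(\rho,\cM_w)$ with first component $\rho'$ lies in $\Def_w^{\,0}$ if and only if $\exp^*(c)\in\bigoplus_\sigma C(\fb_w,\fp_\sigma)$. This condition implies (\ref{lifts}), which proves the first assertion. The second follows from (\ref{exact}), Proposition \ref{refined} and Theorem \ref{envelope}.
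\end{proof}

\subsection{Adjoint Selmer groups}

Let $F$ be a number field, and let $S$ be a finite set of places containing those above $p$ and $\infty$. Let $\rho:\Gal_{F,S}\to G(E)$ be continuous. Assume that its restriction at each $v\mid p$ satisfies the hypotheses of Section \ref{refinements}, and write $\fp_{v,\sigma}$ for the associated parabolic subalgebras. For $\underline w=(w_v)_{v\mid p}$ with $w_v\in W$, put
\[
\Sel_{\underline w}=\{c\in H^1(\Gal_{F,S},\ad\rho):\ c_v\in H^1_{w_v}+H^1_f(F_v,\ad\rho)\text{ for all }v\mid p\}.
\]

\begin{cor}\label{selmer}
Suppose that $H^1_f(F,\ad\rho(1))=0$. Then $\sum_{\underline w}\Sel_{\underline w}$ has codimension $\sum_{v,\sigma}e(\fp_{v,\sigma})$ in $H^1(\Gal_{F,S},\ad\rho)$.
\end{cor}
\begin{proof}
The representation $\ad\rho$ is self-dual. By Poitou--Tate duality and the hypothesis, the map
\[
H^1(\Gal_{F,S},\ad\rho)\longrightarrow\bigoplus_{v\mid p}H^1(F_v,\ad\rho)/H^1_f(F_v,\ad\rho)\cong\bigoplus_{v,\sigma}\fp_{v,\sigma}
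\]
is surjective. By (\ref{image}), $\Sel_{\underline w}$ is the preimage of $\bigoplus_{v,\sigma}\fp_{v,\sigma}\cap\fb_{w_v}$. So the sum of these groups is the preimage of $\bigoplus_{v,\sigma}\env(\fp_{v,\sigma})$. Now apply Theorem \ref{envelope}.
\end{proof}

\appendix
\section{An explicit example for \texorpdfstring{$G_2(\bQ_p)$}{G2(Qp)}}\label{example}

Let $K=E=\bQ_p$ and $a=1+p$. On $U=\bQ_p^3$, put $\varphi=\mathrm{diag}(a,a^2,a^{-3})$ and
\[
\Fil^iU=\begin{cases}
U,& i\le-2,\\
\{(x_1,x_2,x_3):x_1-2x_2+x_3=0\},& i=-1,\\
\bQ_p\,(1,1,1),& 0\le i\le3,\\
0,& i\geq4 .
\end{cases}
\]
The $\varphi$-stable subspaces are the coordinate subspaces, and all of them have Newton number $0$. The Hodge number is $-2$ for a coordinate line, $-3$ for a coordinate plane, and $0$ for $U$. So $U$ is weakly admissible. By \cite{CF} it comes from a crystalline representation, which is absolutely irreducible and has trivial determinant. Let
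\[
\rho:\Gal_{\bQ_p}\longrightarrow\SL_3(\bQ_p)\subset G_2(\bQ_p)
\]
be the resulting homomorphism.

The roots of $G_2$ are $\pm\eps_i$ and $\eps_i-\eps_j$. Their values on $\Phi$ are of the form $a^m$ with $m\neq0$, so $\rho$ is generic and $\varphi$-regular. The jumps $-2,-1,3$ are distinct and non-zero, so the Hodge--Tate weights are regular. On $V=U\oplus\bQ_pv_0\oplus U^*$, the last non-zero step of the filtration is $\Fil^3V=\bQ_p(u_1+u_2+u_3)$. Hence the Borel subalgebra $\Fil^0\fg$ is exceptional.

We have $H^0(\bQ_p,\ad\rho)=0$ by irreducibility and (\ref{G2dec}), and $H^2(\bQ_p,\ad\rho)=0$ by genericity. So $\dim H^1(\bQ_p,\ad\rho)=14$, while Theorem \ref{span} gives
\[
\dim\sum_{w\in W}H^1_w=\dim\sum_{w\in W}\widetilde H^1_w=13 .
\]
By the proof of Lemma \ref{G2lower}, the missing direction is a non-crystalline class with values in the summand $U$ of $\ad\rho$.

\end{document}
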